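\documentclass[twocolumn,amsmath,amssymb,pre]{revtex4}
\usepackage{bm}

\begin{document}

\title{Rigidity of a force-free magnetic flux rope in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that an isolated force-free magnetic flux rope is cylindrically symmetric if its axial current density does not change sign and its field strength is constant or monotonic in the axial direction. No symmetry, periodicity or constitutive relation is assumed. As a consequence, the Gold-Hoyle field is the only bounded three-dimensional force-free field whose axial component is nonzero, decays faster than $1/r$, and obeys $B_z^2=\alpha j_z$. This was previously known only for fields independent of $z$. Neither condition of the symmetry theorem can be dropped. In particular, we construct stationary kinked ropes without return current.
\end{abstract}

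\maketitle

Force-free flux ropes are the standard model of twisted magnetic structures in the solar corona and the solar wind \cite{Priest}. They are usually taken to be circular cylinders, as in the solutions of Lundquist \cite{Lundquist} and of Gold and Hoyle \cite{Gold}. Cheremnykh and Lashkin \cite{CL} asked whether the decay of the axial field is enough to determine such a rope. Assuming cylindrical symmetry, they derived an integral equilibrium condition and satisfied it by setting
\begin{equation}
B_z^2=\alpha j_z,\qquad \alpha=\mathrm{const}\neq0 .
\label{closure}
\end{equation}
This led them to the Gold-Hoyle field, with its twist expressed through the current.

The symmetry itself can be derived for fields that do not depend on $z$. Equation (\ref{closure}) then reduces to Liouville's equation, whose solutions of finite mass are radial \cite{ChenLi}. More generally, smooth steady planar Euler flows with compactly supported vorticity of one sign are radial \cite{GPSY} (see also \cite{Fan}). In three dimensions equilibria need not have any continuous symmetry \cite{GLT,Landreman}, even when they are force-free \cite{Sengupta}. The rigidity theorems known to us assume a symmetric force-free factor \cite{Abe}, a wall and untwisted field lines \cite{Aly}, a fluid pressure constant along streamlines \cite{PS}, or exact quasisymmetry in a solid torus \cite{QS}. They do not cover a rope in free space.

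In this paper we derive cylindrical symmetry for fully three-dimensional ropes. We compare a virial identity with the isoperimetric inequality, an idea developed for planar elliptic equations in \cite{Lions,CK}. The new ingredient is a Riccati inequality on each flux surface, which controls the dependence on $z$.

In cgs units, a force-free field satisfies
\begin{equation}
\mathbf J\times\mathbf B=0,\quad \nabla\cdot\mathbf B=0,\quad
\mathbf J\equiv\nabla\times\mathbf B=\frac{4\pi}{c}\mathbf j .
\label{ff}
\end{equation}
Thus $\mathbf J=\mu\mathbf B$ and $\mathbf B\cdot\nabla\mu=0$ wherever $\mathbf B\ne0$. We write points as $(\mathbf x,z)$, with polar coordinates $(r,\varphi)$ for $\mathbf x$, and consider fields of class $C^2$ in all of space. We call a bounded solution of (\ref{ff}) an \emph{isolated rope} if
\begin{gather}
|B_z|\le C(1+r)^{-1-\delta}\quad\text{for some }\delta>0,
\label{decay}\\
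\epsilon(R)\equiv\sup_{r=R}r|B_r|\to0\quad\text{as }R\to\infty .
\label{radial}
\end{gather}
In other words, the two components absent from the field of a straight wire decay faster than $1/r$. Our results are as follows.

(A) \emph{Suppose that, in an isolated rope, neither $j_z$ nor $\partial_z|\mathbf B|^2$ takes both signs. Then $\mathbf B=B_\varphi(r)\mathbf e_\varphi+B_z(r)\mathbf e_z$ about some line parallel to the $z$ axis.}

(B) \emph{Let a bounded solution of (\ref{ff}) with $B_z\not\equiv0$ satisfy (\ref{closure}) and (\ref{decay}). Then, about some line parallel to the $z$ axis,}
\begin{equation}
\mathbf B=B_0\frac{\mathbf e_z+kr\,\mathbf e_\varphi}{1+k^2r^2},
\qquad k=\frac{2\pi B_0}{c\alpha}.
\label{GH}
\end{equation}

(C) \emph{Statement (A) becomes false if either sign condition is omitted.}

Note that (B) does not assume (\ref{radial}). It does need (\ref{closure}), which implies the integral condition of \cite{CL} but does not follow from it. Indeed, a cylindrical field is force-free when $T=rB_\varphi$ satisfies
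\begin{equation}
r^2(B_z^2)'+(T^2)'=0,
\label{cyl}
\end{equation}
so one profile remains free, as is well known \cite{Priest}. For example, with $\rho=r^2/r_*^2$ and any $n>1$,
\begin{equation}
B_z^2=\frac{B_0^2}{(1+\rho)^{n}},\quad
T^2=\frac{B_0^2r_*^2}{n-1}\left[1-\frac{1+n\rho}{(1+\rho)^n}\right]
\end{equation}
is a smooth isolated rope, and only $n=2$ gives (\ref{GH}).

We begin the proof of (A) by showing that a monotonic field strength is in fact independent of $z$. Put
\[
\mathbf B=\mathbf b+s\,\mathbf e_z,\quad \omega=J_z,\quad P=\tfrac12|\mathbf B|^2,\quad h=\tfrac12s^2,
\]
where $\mathbf b$ is the transverse field. Reversing $\mathbf B$ and reflecting $z$ if necessary, we may assume $\omega\ge0$ and $\partial_zP\ge0$. Equations (\ref{ff}) give $(\mathbf B\cdot\nabla)\mathbf B=\nabla P$, that is,
\begin{gather}
\partial_z(s\mathbf b)+\nabla_\perp\cdot(\mathbf b\otimes\mathbf b)=\nabla_\perp P,
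\label{perp}\\
\partial_zs^2+\nabla_\perp\cdot(s\mathbf b)=\partial_zP .
\label{par}
\end{gather}
Let $m(z)=\int s^2d\mathbf x$, and let $m_R(z)$ be the same integral over $r<R$. By (\ref{decay}), $m$ is bounded and $m_R\to m$ uniformly in $z$. Multiplying (\ref{perp}) by $\mathbf x$ and integrating over $r<R$, we obtain the virial identity
\begin{equation}
m_R+\frac{d}{dz}\int_{r<R}s\,\mathbf x\cdot\mathbf b\,d\mathbf x
=R\oint_{r=R}(P-B_r^2)\,dl .
\label{virial}
\end{equation}
For fixed $R$ the integral on the left is bounded in $z$. Its derivative therefore drops out when we average over a long interval of $z$.

Integration of (\ref{par}) over the plane gives
\[
m(z_2)-m(z_1)=\int[P(\mathbf x,z_2)-P(\mathbf x,z_1)]\,d\mathbf x .
\]
Hence $m$ and $P$ have monotone limits $m_\pm$ and $P_\pm$ as $z\to\pm\infty$, and
\begin{equation}
\int(P_+-P_-)\,d\mathbf x=m_+-m_-<\infty .
\label{mpm}
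\end{equation}
Average (\ref{virial}) over $0<\pm z<Z$ and let $Z\to\infty$. Since $R\oint B_r^2dl\le2\pi\epsilon(R)^2$, we find
\[
m_+-m_-=\lim_{R\to\infty}R\oint_{r=R}(P_+-P_-)\,dl .
\]
By (\ref{mpm}) the last contour integral is an integrable function of $R$, so the limit is zero. Thus $P_+=P_-$ almost everywhere, $m$ is constant, and
\begin{equation}
\mathbf B\cdot\nabla s=\partial_zP\equiv0 .
\label{transport}
\end{equation}

We next describe the resulting transport along field lines. A field line on which $s\ne0$ solves $d\mathbf x/dz=\mathbf b/s$ for all $z$, because $s$ is constant on it and $\mathbf b$ is bounded. Equation (\ref{transport}) and $\nabla\cdot\mathbf B=0$ give $\nabla_\perp\cdot(\mathbf b/s)=0$. The field lines therefore map the regions $s\neq0$ of different planes $z=\mathrm{const}$ onto each other by area-preserving diffeomorphisms. These maps preserve $h$ and $\omega=\mu s$.

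In each plane, $\omega=0$ almost everywhere on the set $s=0$. This follows from $\omega\mathbf b=s\mathbf J_\perp$ where $\mathbf b\ne0$, and from the fact that $\nabla_\perp\mathbf b=0$ almost everywhere on the set $\mathbf b=0$. If $s\equiv0$, then $\mathbf b$ is bounded and harmonic in each plane, and (\ref{radial}) gives $\mathbf B=0$. We exclude this trivial case.

For $0<t<t_m\equiv\max h$, let $\Omega_t(z)$ be the set $h>t$ in the plane $z$. By (\ref{decay}) it lies in a disk independent of $z$. Its area and its current,
\[
A(t)=|\Omega_t|,\qquad \Gamma(t)=\int_{\Omega_t}\omega\,d\mathbf x,
\]
are independent of $z$. For large $R$, Stokes' theorem and $\omega\ge0$ give $\oint B_\varphi dl\ge\Gamma(t)$. By the Cauchy-Schwarz inequality, the right side of (\ref{virial}) is then at least $\Gamma(t)^2/4\pi-\pi\epsilon(R)^2$. We average in $z$, let $R\to\infty$, and then let $t\to0$. The total current $\Gamma_0=\int\omega\,d\mathbf x$ is thus finite, and
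\begin{equation}
\Gamma_0^2\le4\pi m .
\label{upper}
\end{equation}

We now obtain the opposite inequality. Differentiate (\ref{transport}) with respect to $z$, use $\partial_z\mathbf B=\nabla s-\mu\,\mathbf e_z\times\mathbf b$, and multiply by $s^2$. Where $s\neq0$, this gives
\begin{equation}
2h\,\dot y=-y^2-\ell^2+\omega N .
\label{ric}
\end{equation}
Here the dot is the derivative with respect to $z$ along a field line, and
\[
y=\partial_zh,\quad \ell=|\nabla_\perp h|,\quad N=(\mathbf e_z\times\mathbf b)\cdot\nabla_\perp h .
\]
We use the following elementary fact. If a $C^1$ function on the whole real line satisfies
\begin{equation}
f'\le a-\kappa f^2,\qquad a\le0<\kappa,
\label{lemma}
\end{equation}
with constant $a$ and $\kappa$, then $f\equiv0$ and $a=0$. Indeed, $(1/f)'\ge\kappa$ wherever $f\ne0$. A negative value of $f$ would therefore blow up at a finite larger $z$, and a positive value at a finite smaller $z$.

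By Sard's theorem, almost every $t\in(0,t_m)$ is a regular value of $h$ in the plane $z=0$. By transport it is then regular in every plane. Fix such a $t$. The boundary $\partial\Omega_t$ is a finite union of closed curves, on which $\ell>0$. The measure $d\tau=dl/\ell$ on it is preserved by the field lines, since both $h$ and the area are preserved.

Moreover, $\omega>0$ on $\partial\Omega_t$. On a field line with $\omega=0$, Eqs. (\ref{ric}) and (\ref{lemma}) would give $y\equiv0$ and then $\ell\equiv0$. We may therefore define
\[
G(t)=\oint_{\partial\Omega_t}\omega\,d\tau,\qquad
E(z)=2t\oint_{\partial\Omega_t}\frac{y}{\omega}\,d\tau ,
\]
where $G$ is independent of $z$. Since $\nabla_\perp\cdot(\mathbf e_z\times\mathbf b)=-\omega$, the divergence theorem gives $\oint N\,d\tau=\Gamma(t)$. Dividing (\ref{ric}) by $\omega$ and integrating, we find
\begin{equation}
E'=\Gamma-\oint\frac{\ell^2}{\omega}\,d\tau-\oint\frac{y^2}{\omega}\,d\tau .
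\label{E}
\end{equation}
The Cauchy-Schwarz and isoperimetric inequalities give
\begin{equation}
\oint\frac{\ell^2}{\omega}\,d\tau\ge\frac{|\partial\Omega_t|^2}{G}\ge\frac{4\pi A}{G},
\qquad
\oint\frac{y^2}{\omega}\,d\tau\ge\kappa E^2,
\label{iso}
\end{equation}
where $\kappa^{-1}=4t^2\oint d\tau/\omega$ is independent of $z$. Hence $E'\le\Gamma-4\pi A/G-\kappa E^2$, and (\ref{lemma}) yields
\begin{equation}
\Gamma(t)\,G(t)\ge4\pi A(t).
\label{level}
\end{equation}
If equality holds in (\ref{level}), then $E\equiv0$. In that case (\ref{E}) and (\ref{iso}) show that, \emph{for every} $z$, the set $\Omega_t$ is a disk, and on its boundary $y=0$ and $\ell/\omega$ is constant.

Let $\Gamma_c\ge0$ be the current through the set where $h$ takes a positive critical value. The coarea formula gives
\[
\Gamma_0=\int_0^{t_m}G\,dt+\Gamma_c,\qquad
\Gamma(t)\le\int_t^{t_m}G\,dt'+\Gamma_c .
\]
Also $m=2\int_0^{t_m}A\,dt$. Integrating (\ref{level}), we obtain
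\begin{equation}
4\pi m\le2\int_0^{t_m}\Gamma G\,dt\le\Gamma_0^2-\Gamma_c^2 .
\label{lower}
\end{equation}
Comparison with (\ref{upper}) shows that $\Gamma_c=0$ and that equality holds in (\ref{level}) for almost every $t$. We call these values of $t$ good.

It remains to assemble the disks into a cylinder. Points on good levels are dense in the set $\ell>0$, so $y=0$ there. Where $\ell=0$ and $s\ne0$, we have $sy=-\mathbf b\cdot\nabla_\perp h=0$. Where $s=0$, we have $y=s\,\partial_zs=0$. Thus $s$ is independent of $z$, and so $\nabla_\perp\cdot\mathbf b=0$ and $\mathbf b\cdot\nabla_\perp h=0$.

On a good circle $\mathbf b$ is therefore tangential. By (\ref{ric}) its counterclockwise component is the constant $\ell/\omega$, which must equal $\Gamma(t)/|\partial\Omega_t|$. Let $\mathbf x_t$ be the center of this circle, and put $\mathbf M(t)=\int_{\Omega_t}\omega\,\mathbf x\,d\mathbf x$. We have $\int_{\Omega_t}\mathbf b\,d\mathbf x=0$, because $\mathbf b$ is solenoidal and tangent to the boundary. Integration by parts then gives
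\[
\mathbf M(t)=\oint_{\partial\Omega_t}\mathbf x\,(\mathbf b\cdot d\mathbf l)=\Gamma(t)\,\mathbf x_t .
\]
On the other hand, $\omega\,d\tau=(\omega/\ell)\,dl$ is uniform on each good circle, and $\Gamma_c=0$. Hence
\[
\mathbf M(t)=\int_t^{t_m}G\,\mathbf x_{t'}\,dt',\qquad
\Gamma(t)=\int_t^{t_m}G\,dt'>0 .
\]
The ratio $\mathbf M/\Gamma$ is thus locally absolutely continuous, and its derivative $G(\mathbf M-\Gamma\mathbf x_t)/\Gamma^2$ vanishes almost everywhere. All good circles have the same center.

It follows that $s$ is radial about this center. The current $\omega\,d\mathbf x$ is a superposition of uniform distributions on these circles, so it too is radial and independent of $z$. Let $\mathbf b_0$ be the azimuthal field of this current. In each plane $\mathbf b-\mathbf b_0$ has zero curl and divergence, so its complex conjugate is an entire function. It vanishes on a good circle, and hence everywhere. This proves (A), which is the main result of this paper.

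We turn to (B). Equation (\ref{closure}) reads $\omega=\lambda s^2$ with $\lambda=4\pi/(c\alpha)$. Where $s\ne0$ we have $\mathbf J=\lambda s\mathbf B$, and the $z$ component of the curl of this equation is
\begin{equation}
\Delta s-\lambda(\mathbf e_z\times\mathbf b)\cdot\nabla s+\lambda^2s^3=0 .
\label{seq}
\end{equation}
This also holds in the interior of the set $s=0$, and hence everywhere by continuity. A solution of a linear equation $\Delta s+\mathbf a\cdot\nabla s+a_0s=0$ with bounded coefficients cannot vanish on an open set unless it vanishes identically \cite{Aronszajn}. The set $s\neq0$ is therefore dense, and $\mathbf J=\lambda s\mathbf B$ everywhere. Taking the divergence, we get $\partial_zP=\mathbf B\cdot\nabla s=0$. Both sign conditions of (A) hold, and only (\ref{radial}) has to be checked.

Suppose $|\mathbf J|\le C(1+r)^{-p}$ with $p>1$. After integration over $z'$, the Biot-Savart integral of $\mathbf J$ is bounded by
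\begin{equation}
C\int\frac{(1+|\mathbf x'|)^{-p}}{|\mathbf x-\mathbf x'|}\,d\mathbf x'\le
\begin{cases}C'(1+r)^{1-p},&p<2,\\ C'(1+r)^{-1},&p>2.\end{cases}
\label{BS}
\end{equation}
The difference between $\mathbf B$ and this integral is bounded and harmonic, so it is a constant $\mathbf B_\infty$. We may take $\delta<1$ irrational and start from $p=1+\delta$.

By (\ref{decay}), $\mathbf B_\infty$ is transverse. If it were nonzero, all field lines starting in a distant half-space $\mathbf x\cdot\mathbf B_\infty>R$ would run to $r=\infty$. Since $s$ is constant on them, $s$ would vanish in that half-space, which is impossible. Hence $\mathbf B_\infty=0$. Each use of (\ref{BS}) in $\mathbf J=\lambda s\mathbf B$ now raises $p$ by $\delta$, and after finitely many steps
\[
|\mathbf B|\le C(1+r)^{-1},\qquad|\mathbf J|\le C(1+r)^{-2-\delta}.
\]

Take any sequences $R_n\to\infty$ and $z_n$, and put $\mathbf B_n(\mathbf x,z)=R_n\mathbf B(R_n\mathbf x,R_nz+z_n)$. These fields are solenoidal and bounded by $C/r$. Their curls and their $z$ components tend to zero locally uniformly off the axis. By interior elliptic estimates, a subsequence converges locally uniformly off the axis to a transverse field $\mathbf B^*$ with zero curl and divergence.

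Such a field is independent of $z$, and $B_x^*-iB_y^*$ is holomorphic in $\zeta=re^{i\varphi}\neq0$. The bound $C/r$ forces $B_x^*-iB_y^*=a/\zeta$. By dominated convergence, $\nabla\cdot\mathbf B^*=0$ also holds across the axis in the sense of distributions. Hence $\mathrm{Re}\,a=0$, that is, $B_r^*=0$. As the sequences were arbitrary, (\ref{radial}) follows.

By (A) the field is cylindrical, and so
\[
s'=-\lambda sB_\varphi,\qquad (rB_\varphi)'=\lambda rs^2 .
\]
This system has a unique regular solution with $s(0)=B_0$. Substitution shows that it is (\ref{GH}), which proves (B).

For (C), we first allow a return current. Choose a smooth nondecreasing $T(r)$ that vanishes for $r\le1$ and equals the Gold-Hoyle profile for $r\ge2$. Define $B_z>0$ by (\ref{cyl}) and $B_z(\infty)=0$. The field is then uniform in $r<1$.

Inside this core take a disk centered away from the origin. Within it, replace the uniform field by a solution of (\ref{cyl}) about the new center. Take the new profile $T$ small, nonzero and supported in an annulus inside the disk, and match $B_z$ at the edge. The result is a smooth isolated rope that is independent of $z$ and has no axis of symmetry.

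Next we keep $j_z>0$ and construct ropes that depend on $z$. They arise from a marginal kink mode of (\ref{GH}); the linear kink instability of force-free cylinders is classical \cite{Anzer}. In dimensionless units, put
\[
\mathbf K=\mathbf e_z-r\mathbf e_\varphi,\qquad g=1+r^2,\qquad\theta=\varphi+z .
\]
Following the standard helical reduction \cite{JOKF}, for $\psi=\psi(r,\theta)$ we set
\begin{equation}
\mathbf B=\frac{F(\psi)\mathbf K+\mathbf K\times\nabla\psi}{g}.
\label{hel}
\end{equation}
Since $\nabla\times(\mathbf K/g)=-2\mathbf K/g^2$, this field is solenoidal. It satisfies $\mathbf K\times\mathbf B=-\nabla\psi$, $\mathbf K\times\mathbf J=\nabla F$ and $\mathbf K\cdot\mathbf J=g\nabla\cdot(\nabla\psi/g)-2F/g$. It is therefore force-free, with $\mu=-dF/d\psi$, when $\mathbf K\cdot\mathbf J=\mu F$.

We choose $\psi=(k+1)u/(2k)$ and $F=(k+1)e^{-u}-1$, so that $\mu=2ke^{-u}$. The equation becomes
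\begin{equation}
\Delta u-\frac{2r}{g}\partial_ru=S(u)\equiv\frac{4k}{k+1}\Big(\frac1g+ke^{-u}\Big)F .
\label{GS}
\end{equation}
For every $k>0$ it has the solution $u_k=\ln(1+k^2r^2)$, which gives (\ref{GH}) with $B_0=k$. The linearization at $u_k$ is $L=\Delta-(2r/g)\partial_r+V$, where
\[
V=4ke^{-u_k}\Big(2ke^{-u_k}+\frac1g-\frac{k}{k+1}\Big).
\]
We look for a value of $k$ at which $L$ has exactly one decaying null vector even in $\theta$.

On modes $v(r)\cos n\theta$, the operator $-L$ has the quadratic form
\[
q_n(v)=\int_0^\infty\Big(\frac{v'^2-Vv^2}{g}+\frac{n^2v^2}{r^2}\Big)r\,dr .
\]
For $Y=r/(1+k^2r^2)$ and $\beta=2(k-1)/(k+1)$, direct calculation gives $L(Y\cos\theta)=(\beta/g-1)Y\cos\theta$. Hence, with $w=rY^2/g$,
\begin{equation}
q_1(Y\xi)=\int_0^\infty w\Big[\xi'^2+\Big(1-\frac\beta g\Big)\xi^2\Big]dr .
\label{q1}
\end{equation}

Let $\Lambda(k)$ be the minimum of $\int w(\xi'^2+\xi^2)dr\big/\int w\xi^2g^{-1}dr$. It is attained because $1/g\to0$, it is continuous in $k$, and it exceeds $1=\beta(3)$. Take a fixed compactly supported $\xi$ equal to $1$ on $[0,1]$. As $k\to\infty$, the denominator times $k^4$ grows like $\ln k$, whereas the difference between numerator and denominator, times $k^4$, stays bounded. So $\Lambda\to1$, while $\beta\to2$. Therefore $\Lambda=\beta$ at some $k_0>3$.

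At $k=k_0$ we have $q_1\ge0$, with equality only on multiples of $Y\xi$, where $\xi>0$ is the minimizer. It decays exponentially and solves $(w\xi')'=w(1-\beta/g)\xi$. The right side changes sign once, from negative to positive, and $w\xi'$ vanishes at both ends. Hence $\xi'<0$. Bounded null modes with $n\ge1$ decay exponentially and satisfy $q_n=0$. Since $q_n>q_1\ge0$ for $n\ge2$, the only such mode is $\phi=Y\xi\cos\theta$.

Consider now a regular radial null vector $v$ with $v,rv'\to0$ at infinity, and let primes denote derivatives with respect to $\rho=k^2r^2$. Write the associated variations of $B_z$ and $T$ as $k\sigma$ and $\vartheta$. The variation of $F=B_z-T$ gives
\[
\nu\equiv\frac{k\sigma-\vartheta}{k+1}=-\frac{v}{1+\rho}.
\]
The linearized equations $\mathbf J=\mu\mathbf B$ read
\[
(1+\rho)\vartheta'=\sigma+\nu,\qquad
-\rho(1+\rho)\sigma'=\vartheta+\rho\nu .
\]
Eliminating $\sigma$ and $\nu$, and putting $\vartheta=\rho\eta/(1+\rho)^2$, we find
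\[
\Big[\frac{\rho^2\eta'}{(1+\rho)^2}\Big]'=\frac{\rho\,\eta}{(k+1)(1+\rho)^3}.
\]
By (\ref{hel}), $\eta$ is regular at $\rho=0$ and tends to zero at infinity. Multiplying by $\eta$ and integrating from $0$ shows that $\eta^2$ is nondecreasing. Hence $\eta=0$, and then $\sigma=\nu=v=0$.

To pass to the nonlinear problem, let $X_\gamma$ be the space of continuous functions of $(r,\theta)$, even in $\theta$, with norm $\sup g^{\gamma/2}|v|$. Put $c_0=4/(k_0+1)$ and $H=-\Delta+(2r/g)\partial_r+c_0/g$. One checks that
\[
Hg^{-\gamma/2}\ge[c_0-\gamma(\gamma+2)]\,g^{-1-\gamma/2}.
\]
For small $\gamma>0$, the maximum principle on expanding cylinders therefore gives a bounded inverse $H^{-1}:X_{\gamma+2}\to X_\gamma$. Interior estimates on balls of radius $(1+r)/2$ give in addition $|\nabla H^{-1}f|\le C\|f\|(1+r)^{-1-\gamma}$. We fix $\gamma$ so small that these facts also hold for $2\gamma$.

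With $u=u_k+v$, Eq. (\ref{GS}) becomes
\begin{equation}
v-H^{-1}\big[c_0v/g-S(u_k+v)+S(u_k)\big]=0 .
\label{fixed}
\end{equation}
The left side is a smooth map of $(v,k)$ into $X_\gamma$, and it vanishes at $v=0$. At $k=k_0$ we have $c_0/g+V=O(r^{-4})$. Thus $H^{-1}(c_0/g+V)$ maps $X_\gamma$ into $X_{2\gamma}$ with a gradient bound, and is compact on $X_\gamma$. The linearization of (\ref{fixed}) is then Fredholm of index zero, and its kernel is spanned by $\phi$.

The theorem of Crandall and Rabinowitz \cite{CR} gives a curve of solutions $v=a\phi+o(a)$, $k\to k_0$ as $a\to0$, provided that $Lv=(\partial_kV)\phi$ has no solution in $X_\gamma$. To check this, differentiate (\ref{q1}) with respect to $k$ at $k_0$, keeping $\xi$ fixed. Put $\chi=\partial_k\ln w=-4kr^2/(1+k^2r^2)$. Using the equation for $\xi$, with primes again denoting $d/dr$, we obtain
\[
\int\partial_kV\,(Y\xi)^2\frac{r\,dr}{g}
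=\int w\Big(\chi'\xi\xi'+\frac{d\beta}{dk}\frac{\xi^2}{g}\Big)dr>0,
\]
because $\chi'<0$, $\xi'<0$ and $d\beta/dk>0$. Pairing $Lv=(\partial_kV)\phi$ with $\phi$ in the measure $r\,dr\,d\theta/g$ would make this integral zero, so the condition holds.

The solutions are smooth by elliptic regularity. By (\ref{hel}), they differ from the Gold-Hoyle field with $B_0=k$ by at most $C|a|(1+r)^{-2-\gamma}$. For small $a\neq0$ they are therefore isolated ropes with the same total current, with $B_z>0$, and with $J_z=\mu B_z>0$. They depend on $z$, since $\mu=2ke^{-u}$ does. This completes the proof of (C).

In conclusion, we have replaced the assumption of cylindrical symmetry in the theory of isolated force-free ropes by two sign conditions, each of which is needed. Decay of the axial field alone determines neither the profile nor the symmetry. Together with the relation $B_z^2=\alpha j_z$ it determines both, and selects the Gold-Hoyle rope among all bounded three-dimensional fields. We have not addressed stability or finite plasma pressure.

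These results constrain models of coronal and interplanetary ropes. An isolated force-free rope without return current cannot taper monotonically, nor can it be bent or flattened while $|\mathbf B|$ stays independent of $z$. Any departure from a circular cylinder requires $B_z$ to increase along field lines in some places and to decrease in others.

\end{document}
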